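\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,amsfonts,amsopn,url}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\DeclareMathOperator{\wdim}{w.dim}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\rank}{rank}
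\renewcommand{\phi}{\varphi}

\title[A Brian\c{c}on-Skoda theorem for non-Noetherian rings]{A Brian\c{c}on-Skoda theorem for non-Noetherian rings, and Gauss's lemma for power series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove the Brian\c{c}on-Skoda theorem for stably coherent regular rings of any characteristic, and we identify the best exponent as the weak global dimension. This yields a uniform content formula for arbitrary power series over any finitely generated algebra over a Pr\"ufer domain. Examples mark the limits of both results.
\end{abstract}

\maketitle

\section{Introduction}
All rings in this paper are commutative. If $f$ is a polynomial or power series over a ring $R$, we write $c(f)$ for its \emph{content}, the ideal that its coefficients generate. We write $\overline{I}$ for the integral closure of an ideal $I$, and $\wdim R$ for the weak global dimension of $R$.

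For an integral domain $R$, three classical conditions are equivalent: Gauss's formula $c(fg)=c(f)c(g)$ holds for all polynomials; every ideal is integrally closed; and $\wdim R\leq 1$. The domains that satisfy them are the Pr\"ufer domains. Our subject is what becomes of this equivalence when the weak dimension is larger.

Over any ring, the Dedekind-Mertens lemma gives $c(f)^kc(g)=c(f)^{k-1}c(fg)$ for polynomials $f,g$ and some $k$, so that $c(f)c(g)\subseteq\overline{c(fg)}$. Epstein and Shapiro \cite{ES} extended the lemma to power series over Noetherian rings, and Epstein \cite[Theorem A]{Ep} has recently shown that in a faithfully flat Ohm-Rush algebra it is equivalent to this integrality statement. Power series over other rings are more troublesome, as their contents need not be finitely generated. In \cite{ES} there is a pair of series for which no $k$ works, along with a question about series whose content has a bounded number of generators locally. Park, Kang and Toan \cite{PKT} showed that the exponent proposed in that question can fail, but that some exponent works whenever $c(g)$ is finitely generated. Over a Pr\"ufer domain they needed no finiteness at all: extending work of Anderson and Kang \cite{AK}, they proved that $(c(f)c(g))^2=c(f)c(g)c(fg)$ for all power series $f,g$.

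To go further, one needs to turn integral dependence into containment with a uniform exponent. For Noetherian rings this is the job of the Brian\c{c}on-Skoda theorem \cite{BS}. In the form due to Lipman and Sathaye \cite{LS}, it says that
\begin{equation}\label{eq:BS}
\overline{I^{d+k-1}}\subseteq I^k \qquad\text{for all ideals $I$ and all $k\geq1$}
\end{equation}
in a regular Noetherian ring of dimension $d\geq 1$. Ma, McDonald, R.G. and Schwede \cite{MMRS} recently found a new approach, which covers pseudo-rational rings. It applies to any ring that splits off from the cohomology of its blowups, with $d$ replaced by the number of generators of $I$.

Recall that $R$ is \emph{stably coherent} if all the polynomial rings $R[T_1,\dotsc,T_n]$ are coherent. In our main theorem, we show that \eqref{eq:BS} holds in every stably coherent ring with $\wdim R\leq d$. There is no hypothesis on the characteristic, the Krull dimension, or the ideal. We also show that no exponent below $\wdim R$ works. Thus the characterization of Pr\"ufer domains and the Lipman-Sathaye theorem are two cases of one statement. It applies, for instance, to the polynomial ring in $d-1$ variables over any valuation domain. One cannot simply pass to the limit from the Noetherian case. Writing a valuation domain as a direct limit of regular Noetherian rings is a form of the local uniformization problem, and even when this can be done, the dimensions of those rings may be unbounded.

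We then return to contents. If $R$ is any homomorphic image of a stably coherent ring of weak dimension at most $d$, we prove that
\[
(c(f)c(g))^{d+1}\subseteq c(fg)\qquad\text{for \emph{all} power series $f,g$ over $R$.}
\]
In particular, the exponent $n+2$ works over every algebra generated by $n$ elements over a Pr\"ufer domain. The last section gives examples showing what cannot be improved.

Our proof of Proposition~\ref{pr:gens} follows the method of \cite{MMRS}. The splitting that this method requires comes from the trace of a perfect complex, a device that we recall from the literature on Noetherian derived splinters (see \cite{Bh,LV}); for valuation rings, a stronger splitting theorem is due to Antieau and Datta \cite{AD}. To replace the number of generators by the weak dimension, we use the splitting a second time, to show that blowups are finitely presented (Lemma~\ref{lem:fp}).

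\section{Results}

We begin with some standard facts, for which we refer to \cite{Gl}. A coherent ring is \emph{regular} if its finitely generated ideals have finite projective dimension. The same is then true of all finitely presented modules. The weak dimension of a coherent ring is the supremum of the projective dimensions of its finitely presented modules, so a coherent ring of finite weak dimension is regular. Stable coherence and regularity pass to localizations, and a coherent regular local ring is a domain. If $(R,\m,\kappa)$ is coherent and local, then every finitely presented module $M$ has a minimal resolution by finitely generated free modules. Hence
\[
\pd M=\sup\{i : \Tor_i^R(\kappa,M)\neq0\},
\]
and $\wdim R$ is the flat dimension of $\kappa$. Pr\"ufer domains are stably coherent \cite[Section 7.3]{Gl}, and adjoining a variable raises the weak dimension by one.

Throughout this section, $P=R[T_0,\dotsc,T_e]$ has the standard grading, and $\PP=\Proj P$. For a graded $P$-module $M$, we write $\widetilde M$ for the associated sheaf on $\PP$, and $\RG(\widetilde M)$ for its cohomology complex in the derived category $D(R)$. A complex is \emph{perfect} if it is quasi-isomorphic to a bounded complex of finitely generated projective modules.

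\begin{lemma}\label{lem:perfect}
Let $R$ be a stably coherent regular ring, and let $M$ be a finitely presented graded $P$-module. Then $\RG(\widetilde M)$ is perfect.
\end{lemma}

\begin{proof}
We show by descending induction on $i$ that $H^i(\widetilde M)$ is finitely presented for every such $M$. It vanishes for $i>e$. Choose a graded exact sequence $0\to N\to L\to M\to0$ with $L$ free of finite rank. Since $P$ is coherent, $N$ is finitely presented. The cohomology modules of $\widetilde L$ are free of finite rank over $R$, and we have an exact sequence
\[
H^i(\widetilde N)\xrightarrow{\alpha} H^i(\widetilde L)\to H^i(\widetilde M)\to H^{i+1}(\widetilde N)\xrightarrow{\beta} H^{i+1}(\widetilde L).
\]
By induction and the coherence of $R$, the kernel of $\beta$ is finitely presented. So $H^i(\widetilde M)$ is finitely generated. This conclusion applies to $N$ as well, so the cokernel of $\alpha$ is finitely presented, and therefore so is $H^i(\widetilde M)$.

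As $R$ is coherent and regular, each $H^i(\widetilde M)$ has a finite resolution by finitely generated projective modules. A bounded complex with such cohomology is perfect.
\end{proof}

\begin{lemma}\label{lem:split}
Let $R$ be a stably coherent regular local ring with fraction field $K$. Let $S$ be a graded $P$-algebra that is finitely presented as a $P$-module, and suppose that $S\otimes_RK$ is the polynomial ring over $K$ on the image of $T_0$. Then the unit map $R\to\RG(\widetilde S)$ has a left inverse in $D(R)$.
\end{lemma}

\begin{proof}
Let $C$ be the \v{C}ech complex of $\widetilde S$ for the standard cover of $\PP$, equipped with the cup product. By Lemma~\ref{lem:perfect}, there is a quasi-isomorphism $\alpha\colon F\to C$, where $F$ is a bounded complex of free modules of finite rank. After tensoring with $K$, the sheaf $\widetilde S$ becomes the structure sheaf of a $K$-rational point. Hence
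\[
\sum_i(-1)^i\rank F^i=1.
\]

Since $F\otimes F$ is a bounded complex of free modules, the cup product lifts, up to homotopy, to a chain map $F\otimes F\to F$. Let $\lambda\colon F\to\Hom^\bullet(F,F)$ be the adjoint chain map. Choose a cocycle $u\in F^0$ with $\alpha(u)=1$. Then $\alpha\circ\lambda(u)$ is homotopic to $\alpha$, whence $\lambda(u)$ is homotopic to the identity of $F$.

The alternating sum of traces of an endomorphism of degree zero vanishes on null-homotopic maps. It therefore defines a chain map $\Hom^\bullet(F,F)\to R$. Composing with $\lambda$, we obtain a chain map $\tau\colon F\to R$ with $\tau(u)=\sum_i(-1)^i\rank F^i=1$.
\end{proof}

We can now prove the theorem with the number of generators as the exponent. The weak dimension is allowed to be infinite here.

\begin{prop}\label{pr:gens}
Let $R$ be a stably coherent regular ring, and let $I=(x_0,\dotsc,x_e)$. Then $\overline{I^{e+k}}\subseteq I^k$ for all $k\geq1$.
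\end{prop}

\begin{proof}
We may assume that $R$ is local, with fraction field $K$, and that $x_0\neq0$. Put $m=e+k$, and let $h\in\overline{I^m}$. An equation of integral dependence for $h$ can be written
\[
h^N+A_1(x)h^{N-1}+\cdots+A_N(x)=0,
\]
where $A_j\in P$ is a form of degree $mj$. Let $Z$ be a variable of degree $m$, and let $S$ be the quotient of $P[Z]$ by the elements
\[
x_iT_j-x_jT_i,\qquad x_i^mZ-hT_i^m,\qquad Z^N+A_1Z^{N-1}+\cdots+A_N,
\]
for $0\leq i,j\leq e$. Because of the monic relation, $S$ is finitely presented as a $P$-module. Over $K$, the relations give $T_j=(x_j/x_0)T_0$ and $Z=(h/x_0^m)T_0^m$, and these values satisfy all the relations. Thus $S\otimes K=K[T_0]$, and Lemma~\ref{lem:split} applies to $S$.

Put $\cA=\widetilde S$. The local sections $x_i/T_i$ glue to a global section $s$ of $\cA(-1)$, and we have
\begin{equation}\label{eq:s}
sT_j=x_j\quad(0\leq j\leq e),\qquad s^mZ=h.
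\end{equation}

Let $G$ be the Eagon-Northcott resolution \cite{EN} of $\Z[T]/(T_0,\dotsc,T_e)^k$ over $\Z[T]$. It has length $e+1$, and $G_i=\Z[T](-a_i)^{b_i}$, where $b_0=1$, $a_0=0$, and $a_i=k+i-1$ for $i\geq1$. In particular, $a_i\leq m$ for all $i$. Substituting $x_j$ for $T_j$ gives a bounded complex $G(x)$ of free $R$-modules with $H_0(G(x))=R/I^k$.

On the other hand, $G$ sheafifies to a bounded exact complex of vector bundles on $\PP^e_\Z$, and such a complex is locally split. Pulling it back to $\PP$ and tensoring with $\cA(m)$, we get an \emph{exact} complex $\cE$ with $\cE_i=\cA(m-a_i)^{b_i}$. The entries of the $i$th differential of $G$ are forms of degree $a_i-a_{i-1}$. So by \eqref{eq:s}, multiplication by $s^{m-a_i}$ on $\cE_i$ defines a chain map
\[
\cE\longrightarrow G(x)\otimes_R\cA.
\]
It carries the section $Z$ of $\cE_0$ to $h$. Since $\cE$ is exact, $h$ therefore represents zero in
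\[
H^0\big(\PP,\,G(x)\otimes_R\cA\big)=H^0\big(G(x)\otimes_R\RG(\cA)\big).
\]
By Lemma~\ref{lem:split}, the natural map from $R/I^k$ to this module is injective. Hence $h\in I^k$.
\end{proof}

To bring in the weak dimension, we need a finiteness statement. The ideal $\q$ below is a saturation of a finitely generated ideal, and coherence alone does not make saturations finitely generated. We will realize $\q$ as the annihilator of one element.

\begin{lemma}\label{lem:fp}
Let $R$ be a stably coherent regular local ring with fraction field $K$, and let $x_0,\dotsc,x_e\in R$ with $x_0\neq0$. Let $B=R[t_1,\dotsc,t_e]$, and let $\q$ be the kernel of the $R$-algebra map $B\to K$ given by $t_i\mapsto x_i/x_0$. Then $\q$ is finitely generated.
\end{lemma}

\begin{proof}
We may assume that $e\geq1$. Identify $\Spec B$ with the chart $T_0\neq0$ of $\PP$, and put $g_i=x_i-x_0t_i$. The bundle $\Omega^1_{\PP/R}(1)$ is the kernel of the map $\cO^{e+1}\to\cO(1)$ given by the $T_i$. Restrict to it the map $\cO^{e+1}\to\cO$ given by the $x_i$, and let $\cK$ be the resulting Koszul complex. Then $H_0(\cK)$ is the sheaf associated to $P/(x_iT_j-x_jT_i)$, and on $\Spec B$ the complex $\cK$ is the Koszul complex $K_\bullet(g;B)$ of $g_1,\dotsc,g_e$.

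We have $\cK_i=\Omega^i_{\PP/R}(i)$. For $1\leq i\leq e$, this bundle has a finite resolution by sums of the sheaves $\cO(-1),\dotsc,\cO(-e)$, so it has no cohomology. Thus the inclusion $\cO\to\cK$ induces an isomorphism $\iota\colon R\to\RG(\cK)$.

Put $\omega=\cO(-e-1)$, so that $\RG(\omega[e])\cong R$. For every complex $\cG$ with quasi-coherent cohomology, taking cohomology gives a bijection
\begin{equation}\label{eq:dual}
\Hom_{D(\PP)}(\cG,\omega[e])\longrightarrow\Hom_{D(R)}(\RG(\cG),R).
\end{equation}
This is Serre duality, and it holds over any ring: both sides are cohomological functors of $\cG$ that turn sums into products, and they agree on the generators $\cO(j)[i]$. Let $\theta\colon\cK\to\omega[e]$ be the morphism corresponding to $\iota^{-1}$. Restricting $\theta$ to $\Spec B$ and trivializing $\omega$ there, we obtain an element
\[
\phi\in\Hom_{D(B)}(K_\bullet(g;B),B[e])\cong B/(g_1,\dotsc,g_e).
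\]

\noindent\textit{Claim 1:} $\q\phi=0$.

\begin{proof}[Proof of claim]
Let $q\in\q$, let $Q\in P$ be its homogenization, and let $S=P/(x_iT_j-x_jT_i,\,Q)$. Since $Q(x)=0$, we have $S\otimes K=K[T_0]$. By Lemma~\ref{lem:split}, the unit map has a left inverse $\tau\colon\RG(\widetilde S)\to R$. The unit map is the composite of $\iota$ with the map induced by $\cK\to\widetilde S$. So the composite $\RG(\cK)\to\RG(\widetilde S)\xrightarrow{\tau}R$ is $\iota^{-1}$. By the naturality of \eqref{eq:dual}, $\theta$ factors through $\cK\to\widetilde S$. Hence $\phi$ is in the image of the $B$-module $\Hom_{D(B)}(B/(g,q),B[e])$, which is killed by $q$.
\end{proof}

\noindent\textit{Claim 2:} The image of $\phi$ in $B/(g)\otimes_RK=K$ is nonzero.

\begin{proof}[Proof of claim]
The morphism $\theta\otimes K$ is nonzero, since it induces an isomorphism $K\to K$ on cohomology. Its source $\cK\otimes K$ is a resolution of the structure sheaf of the point $(x_0:\cdots:x_e)$, which lies in the chart $T_0\neq0$. A morphism out of such a complex is determined by its restriction to that chart, and this restriction is $\phi\otimes 1$.
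\end{proof}

By Claim 2, any element of $B$ that kills $\phi$ maps to zero in $K$. Together with Claim 1, this shows that $\q$ is the annihilator of $\phi$. Since $B$ is coherent and $B/(g)$ is finitely presented, $\q$ is finitely generated.
\end{proof}

Elements $x_0,\dotsc,x_e$ of a local ring $(R,\m)$ are \emph{analytically independent} if every form $Q\in P$ with $Q(x)=0$ has all its coefficients in $\m$. The next lemma takes the place of the Noetherian bound on analytic spread by Krull dimension.

\begin{lemma}\label{lem:spread}
Let $(R,\m,\kappa)$ be a stably coherent local ring with $\wdim R\leq d$, where $d\geq1$. If $x_0,\dotsc,x_e$ are analytically independent, then $e+1\leq d$.
\end{lemma}

\begin{proof}
We have $x_0\neq0$, so we may use the notation of Lemma~\ref{lem:fp}. Analytic independence gives $\q\subseteq\m B$. Let $B'=B_{\m B}$ and $M=B'/\q B'$. Then $B'$ is a coherent local ring, flat over $R$, with residue field $\kappa\otimes_RB'$. By Lemma~\ref{lem:fp}, $M$ is a finitely presented $B'$-module.

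Now $M$ is a localization of $B/\q$, so it is an $R$-submodule of $K$. For $i\geq d$, it follows that
\[
\Tor_i^{B'}(\kappa\otimes_RB',M)\cong\Tor_i^R(\kappa,M)\cong\Tor_{i+1}^R(\kappa,K/M)=0.
\]
Hence $\pd_{B'}M\leq d-1$. On the other hand, $B_\q$ is the local ring of $K[t_1,\dotsc,t_e]$ at a rational point, and $M_\q$ is its residue field. So $\pd_{B'}M\geq\pd_{B_\q}M_\q=e$.
\end{proof}

\begin{thm}\label{mainthm}
Let $R$ be a stably coherent ring with $\wdim R\leq d$, where $d\geq1$. Then for every ideal $I$ of $R$ and every $k\geq1$, we have
\[
\overline{I^{d+k-1}}\subseteq I^k.
\]
Moreover, if $\wdim R=d\geq2$, then there is a finitely generated ideal $I$ with $\overline{I^{d-1}}\not\subseteq I$.
\end{thm}

\begin{proof}
An equation of integral dependence involves only finitely many elements of $I$. So for the first statement we may assume that $I$ is finitely generated, and then that $(R,\m,\kappa)$ is local and $I\neq0$. The ring $R'=R[Y]_{\m R[Y]}$ is stably coherent and faithfully flat over $R$. Its residue field is $\kappa\otimes_RR'$, which has flat dimension at most $d$, so $\wdim R'\leq d$. Replacing $R$ by $R'$, we may assume that $\kappa$ is infinite.

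Choose an ideal $J=(x_0,\dotsc,x_e)\subseteq I$ with $\overline J=\overline I$ and with $e$ as small as possible. Then the $x_i$ are analytically independent. For suppose that $Q(x)=0$, where $Q$ is a form of degree $\delta$ with a unit coefficient. Since $\kappa$ is infinite, an invertible linear change of the generators makes the coefficient of $T_0^\delta$ a unit. Then $x_0$ is integral over $(x_1,\dotsc,x_e)$. This contradicts the choice of $e$, or, if $e=0$, the fact that $R$ is a domain. Hence $e+1\leq d$ by Lemma~\ref{lem:spread}, and Proposition~\ref{pr:gens} gives
\[
\overline{I^{d+k-1}}=\overline{J^{d+k-1}}\subseteq\overline{J^{e+k}}\subseteq J^k\subseteq I^k.
\]

For the second statement, recall that integral closure commutes with localization. So we may again assume that $(R,\m,\kappa)$ is local, with $\wdim R=d$. Take a finitely presented module of projective dimension $d$, and let $J\subseteq\m$ be the ideal of maximal minors of the last map in its minimal free resolution. By Northcott's form of the Buchsbaum-Eisenbud exactness criterion \cite[Chapter 6]{No}, $J$ has true grade at least $d$. That is, if $y$ is any finite sequence with $\sqrt{(y)}=\sqrt J$, then the Koszul cohomology $H^i(y;R)$ vanishes for $i<d$.

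Apply graded Noether normalization to the finitely generated $\kappa$-algebra $\bigoplus_iJ^i/\m J^i$. We get an integer $j\geq 1$ and elements $y_1,\dotsc,y_\ell\in J^j$ whose images in degree $j$ are algebraically independent, such that the algebra is finite over the subalgebra they generate. The $y_i$ are then analytically independent, so $\ell\leq d$ by Lemma~\ref{lem:spread}. By the Nakayama lemma, $J^N=(y)J^{N-j}$ for large $N$, so $\sqrt{(y)}=\sqrt J$. Since $H^\ell(y;R)=R/(y)\neq0$, we conclude that $\ell=d$ and that the Koszul homology $H_i(y;R)$ vanishes for $i>0$.

Put $I=(y_1^d,\dotsc,y_d^d)$ and $h=(y_1\cdots y_d)^{d-1}$. Then $h^d\in(I^{d-1})^d$, so $h\in\overline{I^{d-1}}$. To see that $h\notin I$, regard $R$ as an algebra over $A=\Z[Y_1,\dotsc,Y_d]$ via $Y_i\mapsto y_i$. We have just seen that $\Tor_1^A(A/(Y),R)=0$. Multiplication by $(Y_1\cdots Y_d)^{d-1}$ embeds $A/(Y)$ in $A/(Y_1^d,\dotsc,Y_d^d)$, and the cokernel has a finite filtration with factors $A/(Y)$. So the map $R/(y)\to R/I$ sending $1$ to $h$ is injective, whence $h\notin I$.
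\end{proof}

\begin{cor}\label{cor:pruefer}
Let $D$ be a Pr\"ufer domain, and let $R=D[Y_1,\dotsc,Y_n]$. Then $\overline{I^{n+k}}\subseteq I^k$ for every ideal $I$ of $R$ and every $k\geq1$.
\end{cor}

\begin{proof}
The ring $R$ is stably coherent, and $\wdim R\leq n+1$.
\end{proof}

\section{An application to power series}

In this section $X$ is any set of variables, and $R[\![X]\!]$ is the ring of all formal sums of monomials in $X$ with coefficients in $R$. The containment $c(f)c(g)\subseteq\overline{c(fg)}$ can fail for power series (Example~\ref{ex:rank2}). However, it always holds asymptotically. The proof comes down to Gauss's lemma over a valuation domain of rank one, as in \cite{AK,PKT}.

\begin{prop}\label{pr:asymp}
Let $R$ be any ring, and let $f_1,\dotsc,f_r\in R[\![X]\!]$. Put $\fa=c(f_1)\cdots c(f_r)$ and $\fc=c(f_1\cdots f_r)$. Then $\fa^{N+1}\subseteq\overline{\fc^N}$ for all $N\geq1$.
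\end{prop}

\begin{proof}
An element is integral over an ideal if and only if it lies in the extended ideal under every homomorphism to a valuation domain \cite[Propositions 1.1.5 and 6.8.2]{HS}. So we may assume that $R=V$ is a valuation domain, and we must show that $\fa^{N+1}\subseteq\fc^N$.

The ideal $\fa$ is generated by the products $z=a_1\cdots a_r$, where $a_i$ is a coefficient of $f_i$. Among any $N+1$ of these products, one divides all the others. Hence it suffices to show that $z^{N+1}\in\fc^N$ for each such $z\neq0$. Set to zero all variables other than those in the $r$ monomials carrying $a_1,\dotsc,a_r$. This can only shrink $\fc$, so we may assume that $X$ is finite. If $z$ is a unit, then each $f_i$ is nonzero over the residue field, so their product is as well, and $\fc=V$.

Suppose then that $z$ is not a unit. The ideals $\p=\sqrt{zV}$ and $\q=\bigcap_nz^nV$ are prime, and $(V/\q)_\p$ is a valuation domain of rank one. Its valuation gives a map $w\colon V\to[0,\infty]$ with $0<w(z)<\infty$. For $u=\sum u_\alpha X^\alpha$ and $\epsilon\geq0$, put
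\[
w_\epsilon(u)=\inf_\alpha\big(w(u_\alpha)+\epsilon|\alpha|\big).
\]
If $\epsilon>0$ and $w_\epsilon(u)<\infty$, then the infimum is attained, and only at finitely many $\alpha$. Taking the lexicographically least such exponent in each factor, we see that $w_\epsilon(uu')=w_\epsilon(u)+w_\epsilon(u')$. Letting $\epsilon$ tend to $0$ gives the same formula for $w_0$. Therefore
\[
w_0(f_1\cdots f_r)=\sum_iw_0(f_i)\leq w(z),
\]
and some coefficient $b$ of $f_1\cdots f_r$ satisfies $Nw(b)<(N+1)w(z)$. Then $z^{N+1}$ does not divide $b^N$. As $V$ is a valuation domain, $z^{N+1}\in b^NV\subseteq\fc^N$.
\end{proof}

\begin{thm}\label{thm:gauss}
Let $R$ be a homomorphic image of a stably coherent ring of weak dimension at most $d$, where $d\geq1$. Then for all $f_1,\dotsc,f_r\in R[\![X]\!]$ and all $k\geq1$, we have
\[
\big(c(f_1)\cdots c(f_r)\big)^{d+k}\subseteq c(f_1\cdots f_r)^k.
\]
\end{thm}

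\begin{proof}
Power series lift along a surjection of rings, and the content of a lift maps onto the content of the original series. So we may assume that $R$ itself is stably coherent with $\wdim R\leq d$. In the notation of Proposition~\ref{pr:asymp}, that proposition and Theorem~\ref{mainthm} give
\[
\fa^{d+k}\subseteq\overline{\fc^{\,d+k-1}}\subseteq\fc^k.\qedhere
\]
\end{proof}

The rings in Theorem~\ref{thm:gauss} need not be coherent, reduced, or of finite weak dimension. The main case is the following.

\begin{cor}\label{cor:fg}
Let $R$ be an algebra generated by $n$ elements over a Pr\"ufer domain, and let $f,g\in R[\![X]\!]$. Then
\[
(c(f)c(g))^{n+2}\subseteq c(fg)\subseteq c(f)c(g).
\]
In particular, $fg=0$ implies $(c(f)c(g))^{n+2}=0$. Moreover, $f$ is nilpotent if and only if $c(f)$ is a nilpotent ideal.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:gauss} with $d=n+1$ and $k=1$. For the last statement, the theorem gives $c(f)^{r(n+2)}\subseteq c(f^r)\subseteq c(f)^r$ for every $r\geq 1$.
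\end{proof}

\section{Examples and a question}

Our first example is of a familiar kind. It explains why Theorem~\ref{thm:gauss} raises both contents to a power, whereas the Dedekind-Mertens formula raises only one.

\begin{example}\label{ex:rank2}
Let $V$ be a valuation domain of rank two. Choose nonzero nonunits $s,t$ such that every power of $s$ divides $t$, and let
\[
f=s-X,\qquad g=\sum_{i=0}^\infty ts^{-i}X^i.
\]
Then $fg=st$ and $c(f)=V$. So for every $k$, the ideal $c(f)^kc(g)$ contains $t$, which is not in $c(fg)=\overline{c(fg)}=stV$. In particular, the exponent $d+1$ for $k=1$ in Theorem~\ref{thm:gauss} is the best possible when $d=1$.
\end{example}

The exponent must also grow linearly with $d$.

\begin{example}\label{ex:generic}
Let $F$ be a field, let $R=F[a_0,\dotsc,a_m,b_0,\dotsc,b_m]$ with $m\geq 1$, and let $f=\sum a_iX^i$ and $g=\sum b_iX^i$. Here $\wdim R=2m+2$. Corso, Vasconcelos and Villarreal \cite[Theorem 2.1]{CVV} show that
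\[
(c(f)c(g))^m\neq(c(f)c(g))^{m-1}c(fg).
\]
If $(c(f)c(g))^m$ were contained in $c(fg)$, then comparing terms of degree $m$ in the $a_i$ and degree $m$ in the $b_i$ would make these two ideals equal. So the exponent in Theorem~\ref{thm:gauss} cannot be less than $m+1=\frac12\wdim R$.

Now take infinitely many $a_i$ and $b_i$, as in \cite[Section 4]{ES}. The resulting polynomial ring is stably coherent and regular, but its weak dimension is infinite. Specializing to the finite case shows that no power of $c(f)c(g)$ lies in $c(fg)$.
\end{example}

Huneke \cite{Hu} proved that a reduced finitely generated algebra over a field satisfies \eqref{eq:BS} for some $d$, however singular it may be. Nothing of this sort is true over a valuation domain. Thus Corollary~\ref{cor:pruefer}, unlike Corollary~\ref{cor:fg}, does not extend to quotients even with a larger exponent.

\begin{example}
Let $V$ be a nondiscrete valuation domain of rank one, let $\pi$ be a nonzero nonunit, and let $R=V[Y]/(Y^2-\pi Y)$. This ring is reduced, and it is free over $V$ on $1$ and $Y$. Given $N$, choose a nonunit $a\in V$ such that $a^N$ divides $\pi$, and let $I=aR$. The equation $Y^2-\pi Y=0$ shows that $Y\in\overline{I^N}$. But $Y\notin I$.
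\end{example}

Theorem~\ref{mainthm} determines the Brian\c{c}on-Skoda exponent exactly. For the content formula, our results leave a gap of about a factor of two, so we close with a question.

\vspace{3pt}
\noindent\textbf{Question:} Let $d\geq2$. What is the least $N$ such that $(c(f)c(g))^N\subseteq c(fg)$ for all power series $f,g$ over all stably coherent rings of weak dimension at most $d$? By Example~\ref{ex:generic} and Theorem~\ref{thm:gauss}, it lies between $\lfloor d/2\rfloor$ and $d+1$.

\begin{thebibliography}{MMRS}

\bibitem[AD]{AD} B.~Antieau and R.~Datta, \emph{Valuation rings are derived splinters}, Math. Z. \textbf{299} (2021).

\bibitem[AK]{AK} D.~D. Anderson and B.~G. Kang, \emph{Content formulas for polynomials and power series and complete integral closure}, J. Algebra \textbf{181} (1996), 82--94.

\bibitem[Bh]{Bh} B.~Bhatt, \emph{Derived splinters in positive characteristic}, Compos. Math. \textbf{148} (2012), 1757--1786.

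\bibitem[BS]{BS} J.~Brian\c{c}on and H.~Skoda, \emph{Sur la cl\^oture int\'egrale d'un id\'eal de germes de fonctions holomorphes en un point de $\mathbf{C}^n$}, C. R. Acad. Sci. Paris S\'er. A \textbf{278} (1974), 949--951.

\bibitem[CVV]{CVV} A.~Corso, W.~V. Vasconcelos, and R.~H. Villarreal, \emph{Generic Gaussian ideals}, J. Pure Appl. Algebra \textbf{125} (1998), 117--127.

\bibitem[EN]{EN} J.~A. Eagon and D.~G. Northcott, \emph{Ideals defined by matrices and a certain complex associated with them}, Proc. Roy. Soc. London Ser. A \textbf{269} (1962), 188--204.

\bibitem[Ep]{Ep} N.~Epstein, \emph{The Ohm-Rush content function IV: Geometry, fibers, and transitivity}, arXiv:2612.39988.

\bibitem[ES]{ES} N.~Epstein and J.~Shapiro, \emph{A Dedekind-Mertens theorem for power series rings}, Proc. Amer. Math. Soc. \textbf{144} (2016), 917--924.

\bibitem[Gl]{Gl} S.~Glaz, \emph{Commutative coherent rings}, Lecture Notes in Math., vol. 1371, Springer, 1989.

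\bibitem[HS]{HS} C.~Huneke and I.~Swanson, \emph{Integral closure of ideals, rings, and modules}, London Math. Soc. Lecture Note Ser., vol. 336, Cambridge Univ. Press, 2006.

\bibitem[Hu]{Hu} C.~Huneke, \emph{Uniform bounds in Noetherian rings}, Invent. Math. \textbf{107} (1992), 203--223.

\bibitem[LS]{LS} J.~Lipman and A.~Sathaye, \emph{Jacobian ideals and a theorem of Brian\c{c}on-Skoda}, Michigan Math. J. \textbf{28} (1981), 199--222.

\bibitem[LV]{LV} P.~Lank and S.~Venkatesh, \emph{Triangulated characterizations of singularities}, Nagoya Math. J. (2025).

\bibitem[MMRS]{MMRS} L.~Ma, P.~M. McDonald, Rebecca R.G., and K.~Schwede, \emph{The Brian\c{c}on-Skoda theorem for pseudo-rational and Du Bois singularities and uniformity in excellent rings}, preprint, 2025.

\bibitem[No]{No} D.~G. Northcott, \emph{Finite free resolutions}, Cambridge Tracts in Math., vol.~71, Cambridge Univ. Press, 1976.

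\bibitem[PKT]{PKT} M.~H. Park, B.~G. Kang, and P.~T. Toan, \emph{Dedekind-Mertens lemma and content formulas in power series rings}, J. Pure Appl. Algebra \textbf{222} (2018), 2299--2309.

\end{thebibliography}
\end{document}
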